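\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{{\rm E}}
\newcommand{\Pb}{{\rm P}}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\hB}{\widehat B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\title{Uniform Doubly Stochastic Matrices and Sinkhorn Normalization: Total Variation, Spectral Gap and Tracy--Widom Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
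A uniform point of the Birkhoff polytope is the basic model of a random doubly stochastic matrix. Its entries are tied together by $2n-1$ linear constraints, which has kept its fine properties out of reach. We show that it is essentially a diagonally normalized matrix with independent entries: the Sinkhorn scaling of an $n\times n$ matrix of independent standard exponential variables is at total variation distance $(1+o(1))/(\sqrt{2\pi}\,n)$ from the uniform law. By expanding the normalizing diagonals and studying them jointly with the resolvent, we prove that the second eigenvalue has modulus $(1+o_P(1))/\sqrt n$ and that the second singular value has Tracy--Widom fluctuations. We also settle a question of Chatterjee, Diaconis and Sly by showing that a $k\times k$ block is asymptotically a matrix of independent exponentials if and only if $k=o(n^{2/3})$. As applications, we obtain an approximate sampler that uses $O(n^2)$ operations and the first correction to the Canfield--McKay volume formula.
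\end{abstract}

\section{Introduction}

\subsection{The uniform law on the Birkhoff polytope}

Doubly stochastic matrices appear in matching problems, optimal transport, Markov chains and the analysis of contingency tables. They form the Birkhoff polytope
\[
\cB_n=\{B\in[0,\infty)^{n\times n}:\ B\one=B^\top\one=\one\},
\]
a convex body of dimension $(n-1)^2$. A matrix $U$ drawn uniformly from $\cB_n$ describes a typical Markov chain with uniform stationary distribution. One would like to know its spectral gap, the fluctuations of its extreme singular values, and how many of its entries can be regarded as independent.

The matrix $nU$ is a matrix of independent exponential variables conditioned on all its row and column sums. This description is hard to use, because the conditioning involves $2n-1$ statistics. Neither the rows nor the columns of $U$ are independent, and its law has no rotational symmetry.

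\subsection{Correlation matrices, Sinkhorn scaling, and normalization}

Constraints can also be imposed by normalizing. A sample correlation matrix is a sample covariance matrix multiplied on both sides by a data-dependent diagonal matrix. With $p+1$ standard Gaussian observations in $\mathbb R^p$, it is exactly uniform on the set of correlation matrices; see \cite{Hansen}. Yin and Zhou \cite{YZ} determined the effect of this normalization on spiked eigenvalues and eigenvectors. Their key step is to study the normalizing diagonal jointly with bilinear forms in the resolvent of the unnormalized matrix.

We carry this idea over to the Birkhoff polytope. By Sinkhorn's theorem \cite{Sinkhorn}, a positive matrix becomes doubly stochastic after multiplication by suitable diagonal matrices on the left and right. Two questions follow. Does this normalization turn independent exponentials into the uniform law? If so, can its effect on the spectrum be controlled? In contrast to \cite{YZ}, the normalizer is defined only implicitly, and the resolvent is needed at the spectral edge. We use the plan of that paper but none of its theorems.

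\subsection{Related work and what has remained open}

Canfield and McKay \cite{CM} found the volume of $\cB_n$ with relative error $O(n^{-1/2+\eps})$. Chatterjee, Diaconis and Sly \cite{CDS} used it to transfer estimates from independent exponentials to $U$, at the price of a factor $e^{O(n\log n)}$. They obtained the limit law of one entry, an upper bound for the largest entry, and the quarter-circle law for the singular values. They also asked how large a block with asymptotically independent entries can be, and proved independence for side lengths slightly below $\sqrt n$. The corresponding threshold for Haar orthogonal matrices is $\sqrt n$ \cite{Jiang}. Nguyen \cite{Nguyen} proved the circular law for $U$, and Lyu and Mukherjee \cite{LM} developed the transfer method for general margins.

A loss of $e^{O(n\log n)}$ is too large to transfer a limit distribution. To our knowledge, the limit of $\sqrt n|\lambda_2(U)|$, the fluctuations of the second singular value and the true block threshold have all remained open. More is known when only the rows are normalized, since they then stay independent; see \cite{BCC} for Markov matrices and \cite{BPZ,PY} for correlation matrices.

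The work closest to ours is by Cappellini, Sommers, Bruzda and \.Zyczkowski \cite{CSBZ}. They computed the law that Sinkhorn scaling induces from Dirichlet ensembles, chose the ensemble to make it locally flat at the center of $\cB_n$, and estimated the volume from its value there. The exact formula in our Lemma \ref{lem:density} is of the same kind, and we claim no novelty for it. Local flatness at the center does not give closeness to the uniform law. Scaled exponential matrices also occur in Barvinok's work on counting tables \cite{Barvinok}, and concentration of the scaling factors was studied by Landa \cite{Landa}.

\subsection{Contributions and organization}

The paper makes four contributions.

First, we prove that the Sinkhorn scaling of an exponential matrix is asymptotically uniform in total variation, with the exact rate and constant. This applies to the whole matrix, and hence to every statistic of it.

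Second, we determine the spectral gap of $U$ to first order and prove the Tracy--Widom law for its leading nontrivial singular values.

Third, we show that the threshold for independence of blocks is $n^{2/3}$.

Fourth, we derive a sampler whose cost is proportional to the number of entries, and we refine the volume formula.

Section \ref{sec:model} fixes the model, Section \ref{sec:theory} states the asymptotic theory, Section \ref{sec:app} gives the applications, and Section \ref{sec:disc} lists what is left open. All proofs are in the supplementary material that follows the main text.

\section{Model setup and objects of study}\label{sec:model}

Let $\vol$ be Euclidean volume on the affine hull of $\cB_n$, let $P_n$ be the uniform law on $\cB_n$, and let $U\sim P_n$. Let $X$ be an $n\times n$ matrix of independent exponential variables with mean one.

For a vector $x$, write $D_x=\diag(x)$ and let $\bar x$ be the mean of its coordinates. Functions of vectors act coordinatewise. Sinkhorn's theorem gives unique positive vectors $x,y$ with $\bar y=1$ such that
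\begin{equation}\label{eq:sink}
\hB=n^{-1}D_xXD_y\in\cB_n .
\end{equation}
Let $Q_n$ be the law of $\hB$. Define
\[
\be=n^{-1/2}\one,\qquad J=\be\be^\top,\qquad Y=n^{-1/2}(X-\one\one^\top),\qquad \rho=Y\be,\qquad \sigma=Y^\top\be .
\]
Thus $1+\rho_i$ and $1+\sigma_j$ are the row and column means of $X$, and
\begin{equation}\label{eq:BY}
\sqrt n\,\hB=D_x(Y+\sqrt nJ)D_y .
\end{equation}

Singular values are ordered as $s_1\ge s_2\ge\cdots$ and eigenvalues as $|\lambda_1|\ge|\lambda_2|\ge\cdots$. For $B\in\cB_n$ we always write $C=B-J$. Then $s_1(B)=1$ and $s_{k+1}(B)=s_k(C)$, and $|\lambda_2(B)|$ is the spectral radius of $C$. Our targets are $|\lambda_2(U)|$, the singular values $s_2(U),s_3(U),\ldots$, and the total variation distance $d_n(k)$ between the upper left $k\times k$ blocks of $nU$ and $X$.

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. The letter $c$ denotes positive constants that may change from line to line. An event has \emph{overwhelming probability} if, for every $L$, it fails with probability at most $n^{-L}$ for large $n$. We write $\xi\prec a_n$, or $\xi=O_\prec(a_n)$, if for every $\eps>0$ the bound $|\xi|\le n^\eps a_n$ has overwhelming probability. For vectors, the error terms $O$ and $O_\prec$ refer to the Euclidean norm.

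\section{Asymptotic theory for uniform doubly stochastic matrices}\label{sec:theory}

\subsection{Preliminaries from random matrix theory}

We use the following published results. The first three hold whenever $\sqrt nY$ has i.i.d.\ real entries with a fixed law of mean zero, variance one and finite moments of all orders. Put
\[
H=\begin{pmatrix}0&Y\\Y^\top&0\end{pmatrix},\qquad G(z)=(H-z)^{-1},
\]
and let $m(z)$ be the Stieltjes transform of the semicircle law on $[-2,2]$.

\begin{itemize}
\item[\bf R1] (Rigidity and local law \cite{KY}.) For fixed $k$, $|s_k(Y)-2|\prec n^{-2/3}$. Uniformly in $z=2+i\eta$ with $n^{-2/3}\le\eta\le n^{-1/6}$ and in deterministic unit vectors $u,v$,
\[
|u^\top G(z)v-m(z)u^\top v|\prec n^{-1/3}.
\]
This is the anisotropic law of \cite{KY} for identity population at the point $z^2$. Here $|m(z)|\le1$ and $\im m(z)\le c\sqrt\eta$.

\item[\bf R2] (Edge universality \cite{DY}.) For fixed $k$, the vector $\big((2n)^{2/3}(s_j(Y)-2)\big)_{j\le k}$ converges in law to $(a_1,\ldots,a_k)$, the limit of the $k$ largest rescaled eigenvalues of the Gaussian orthogonal ensemble. In particular $a_1$ has the Tracy--Widom law ${\rm TW}_1$.

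\item[\bf R3] (Powers; see \cite{Tao}.) For fixed $j\ge1$, $\Pb(\|Y^j\|\le j+2)\to1$ and $\be^\top Y^j\be\to0$ in probability.

\item[\bf R4] (Circular law \cite{Nguyen}.) The empirical spectral distribution of $\sqrt n(U-J)$ converges in probability to the uniform law on the unit disc.

\item[\bf R5] (Cheeger inequality \cite{BH}.) If $\nu$ is a finite product of standard exponential laws and $h$ is integrable and locally Lipschitz, then $\int|h-\int h\,d\nu|\,d\nu\le c\int\|\nabla h\|\,d\nu$, with $c$ independent of the dimension.
\end{itemize}

\subsection{The law of the normalized matrix}

Our main result identifies the uniform law with the law of a normalized matrix.

\begin{thm}\label{thm:tv}
As $n\to\infty$,
\[
d_{\rm TV}(P_n,Q_n)=\frac{1+o(1)}{\sqrt{2\pi}\,n}.
\]
Moreover, there is a constant $c$ such that, for every $L$ and all large $n$, every Borel set $A$ satisfies $P_n(A)\le c\,Q_n(A)+n^{-L}$.
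\end{thm}

The normalizing factors are close to one, so all $n^2$ entries of $nU$ can be coupled to independent exponentials at once.

\begin{cor}\label{cor:couple}
There is a coupling of $U$ and $X$ such that, for every $\eps>0$, with probability $1-O(1/n)$,
\[
U=\hB\qquad\text{and}\qquad \max_{i,j}|nU_{ij}/X_{ij}-1|\le n^{-1/2+\eps}.
\]
In particular, $\Pb(n\max_{i,j}U_{ij}-2\log n\le t)\to\exp(-e^{-t})$ for every real $t$.
\end{cor}

\subsection{Leading eigenvalues and singular values}

We first give the first-order behavior of the spectral gap $1-|\lambda_2(U)|$.

\begin{thm}\label{thm:gap}
As $n\to\infty$, $\sqrt n\,|\lambda_2(U)|\to1$ in probability.
\end{thm}

For singular values we also obtain the fluctuations. The normalization perturbs $Y$ by about $n^{-1/2}$ in norm, which is much more than the Tracy--Widom scale $n^{-2/3}$. Its effect at the edge is nevertheless negligible.

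\begin{thm}\label{thm:tw}
Fix $k\ge1$ and $\eps>0$. As $n\to\infty$:
\begin{itemize}
\item[(1)] $\Pb\big(|\sqrt n\,s_{k+1}(\hB)-s_k(Y)|\le n^{-3/4+\eps}\big)\to1$;
\item[(2)] $\big((2n)^{2/3}(\sqrt n\,s_{j+1}(U)-2)\big)_{j\le k}\overset{D}{\to}(a_1,\ldots,a_k)$.
\end{itemize}
In particular, $(2n)^{2/3}(\sqrt n\,s_2(U)-2)\overset{D}{\to}{\rm TW}_1$.
\end{thm}

\subsection{Blocks with independent entries}

Let $\Phi$ be the standard normal distribution function.

\begin{thm}\label{thm:block}
As $n\to\infty$:
\begin{itemize}
\item[(1)] uniformly in $1\le k\le n^{2/3}$, $\ d_n(k)\le c\,\big(k^{3/2}/n+\sqrt{k/n}\,\big)$;
\item[(2)] for fixed $\theta>0$, $\ \liminf d_n(\lfloor\theta n^{2/3}\rfloor)\ge2\Phi(\theta^{3/2}/\sqrt8)-1$.
\end{itemize}
Consequently, $d_n(k)\to0$ if and only if $k=o(n^{2/3})$, and $d_n(k)\to1$ if $k/n^{2/3}\to\infty$.
\end{thm}

\subsection{Comparison between the normalized and the raw matrix}

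The largest entry, the spectral radius and the edge singular values do not feel the normalization. Some second-order statistics do. Lemma \ref{lem:frob} and Theorem \ref{thm:tv} give
\[
n\big(\|U-J\|_F^2-1\big)\overset{D}{\to}N(-4,4),\qquad\text{whereas}\qquad n\big(n^{-1}\|Y\|_F^2-1\big)\overset{D}{\to}N(0,8).
\]
This parallels the change of variance found for correlation matrices in \cite{YZ}. The block threshold has a similar origin. Normalization lowers the variance of each of the $k$ row sums of a block by a fraction $k/n$, and this becomes detectable when $\sqrt k\cdot k/n$ is of order one.

\section{Applications}\label{sec:app}

\subsection{Sampling from the polytope}

Draw $X$ and start from $y^{(0)}=\one$. For $t\ge0$, set $x^{(t)}=n/(Xy^{(t)})$, and let $y^{(t+1)}$ be $n/(X^\top x^{(t)})$ divided by its mean. Put $B^{(t)}=n^{-1}D_{x^{(t)}}XD_{y^{(t)}}$. This is Sinkhorn's iteration, and each step takes $O(n^2)$ arithmetic operations.

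\begin{cor}\label{cor:sample}
For every $L$ there is an integer $t$, independent of $n$, such that under the coupling of Corollary \ref{cor:couple}
\[
\Pb\Big(\max_{i,j}|B^{(t)}_{ij}/U_{ij}-1|>n^{-L}\Big)=O(1/n).
\]
\end{cor}

\subsection{The volume of the polytope}

The proof of Theorem \ref{thm:tv} uses no prior estimate of the volume. It yields the formula of \cite{CM}, with the error $O(n^{-1/2+\eps})$ replaced by an explicit term.

\begin{cor}\label{cor:vol}
As $n\to\infty$,
\[
\vol(\cB_n)=\frac{1}{(2\pi)^{n-1/2}\,n^{(n-1)^2}}\exp\Big(n^2+\frac13-\frac{3}{2n}+o(1/n)\Big).
\]
\end{cor}

\section{Discussion}\label{sec:disc}

Conditioning an exponential matrix on its margins and normalizing its margins give asymptotically the same law. Questions about the Birkhoff polytope thereby become questions about independent entries and two diagonal matrices with an explicit expansion.

Several problems remain. Theorem \ref{thm:gap} gives only the first order of $|\lambda_2(U)|$, and its fluctuations would require a non-Hermitian version of Lemma \ref{lem:joint}. We have not identified the limit of $d_n(k)$ when $k$ is of exact order $n^{2/3}$. Finally, our density calculation uses equal margins, and general transportation polytopes may need a different normalization.

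\appendix
\section*{Supplementary Material}

Throughout, $n$ is large, and
\[
\cA_r=\{B\in\cB_n:\ \|B-J\|\le r/\sqrt n\}.
\]

\section{Expansion of the normalizer}

\begin{lem}\label{lem:lin}
The vectors in \eqref{eq:sink} satisfy
\[
x=\one-\rho+O_\prec(n^{-1/2}),\qquad y=\one-\sigma+O_\prec(n^{-1/2}).
\]
In particular, $\|x-\one\|_\infty+\|y-\one\|_\infty\prec n^{-1/2}$. With overwhelming probability, $\hB\in\cA_3$ and $\|x^{(t)}-x\|+\|y^{(t)}-y\|\le c\,(cn^{-1/2})^t$ for all $t$.
\end{lem}

\begin{proof}
Fix a small $\eps>0$ and put $\delta=n^{-1/2+\eps}$. By R1 and moment bounds for independent sums, the event
\[
\|Y\|\le5/2,\qquad \|\rho\|_\infty\le\delta,\qquad\|\sigma\|_\infty\le\delta,\qquad|\be^\top Y\be|\le\delta
\]
has overwhelming probability. On it, $\|\rho\|,\|\sigma\|\le5/2$ and $|\bar\rho|=|\bar\sigma|\le\delta/\sqrt n$.

Let $\mathcal Y=\{v:\bar v=1,\ \|v-\one\|\le3\}$. For $v\in\mathcal Y$ put $u=n/(Xv)$, and let $\mathcal T(v)$ be $n/(X^\top u)$ divided by its mean. We have
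\begin{equation}\label{eq:step}
Xv/n=\one+\rho+n^{-1/2}Y(v-\one).
\end{equation}
If $\|z\|_\infty\le1/2$, then $\|1/(\one+z)-\one+z\|\le2\|z\|_\infty\|z\|$. Hence $u=\one-\rho+O(\delta)$ and $\bar u=1+O(\delta/\sqrt n)$. Next,
\[
X^\top u/n=\bar u\one+\sigma+n^{-1/2}Y^\top(u-\one)=\one+\sigma+O(\delta).
\]
Taking reciprocals and dividing by the mean gives $\mathcal T(v)=\one-\sigma+O(\delta)$. Thus $\mathcal T$ maps $\mathcal Y$ into itself.

By \eqref{eq:step}, the map $v\mapsto Xv/n$ is $cn^{-1/2}$-Lipschitz on $\mathcal Y$. The other steps in $\mathcal T$ are $c$-Lipschitz, because $\|X/n\|\le2$ and all coordinates involved lie in $[1/2,2]$. So $\mathcal T$ is a contraction with ratio $cn^{-1/2}$. At its fixed point $v$, the matrix $n^{-1}D_uXD_v$ has row sums one and equal column sums, so it is doubly stochastic. By uniqueness, $(u,v)=(x,y)$. This proves the expansions and the convergence of the iteration.

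Finally, $J$ has rank one, so \eqref{eq:BY} gives $\sqrt n\,s_2(\hB)\le\|D_xYD_y\|\le3$.
\end{proof}

Define
\[
N_n=\frac1{2n}\sum_{i,j}(X_{ij}^2-4X_{ij}+2).
\]
The summands are centered and have variance $4$. Hence $N_n$ has mean zero and variance one, $N_n\prec1$, and $N_n\overset{D}{\to}N(0,1)$.

\begin{lem}\label{lem:frob}
Let $C=\hB-J$. The variables
\[
n(\|C\|_F^2-1)-2N_n+4\qquad\text{and}\qquad n\tr(C^\top C)^2-2
\]
tend to zero in probability, and they are bounded by a constant with overwhelming probability.
\end{lem}

\begin{proof}
Put $Z_{ij}=(X_{ij}^2-2)/\sqrt n$. By R1, $\|Z\|\le c$ with overwhelming probability. We have
\[
1+\|C\|_F^2=\|\hB\|_F^2=2\,\overline{x^2}\;\overline{y^2}+n^{-3/2}(x^2)^\top Z\,y^2 .
\]
Lemma \ref{lem:lin} gives $x^2=\one-2\rho+O_\prec(n^{-1/2})$, and similarly for $y^2$. Therefore
\[
n^{-3/2}(x^2)^\top Zy^2=n^{-1/2}\be^\top Z\be-\frac2n(\rho^\top Z\be+\be^\top Z\sigma)+O_\prec(n^{-3/2}).
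\]
The entries of $\hB$ sum to $n$, which means $1=\bar x\bar y+n^{-3/2}x^\top Yy$. Expanding in the same way,
\[
\bar x\bar y=1-n^{-1/2}\be^\top Y\be+\frac1n(\|\rho\|^2+\|\sigma\|^2)+O_\prec(n^{-3/2}).
\]
Also $\overline{x^2}=\bar x^2+\|\rho\|^2/n+O_\prec(n^{-3/2})$, and similarly for $y$. Both $\bar x$ and $\bar y$ are $1+O_\prec(1/n)$. Since $\sqrt n\,\be^\top(Z-4Y)\be=2N_n$, these expansions combine to give
\[
n(\|C\|_F^2-1)=2N_n+6(\|\rho\|^2+\|\sigma\|^2)-2(\rho^\top Z\be+\be^\top Z\sigma)+O_\prec(n^{-1/2}).
\]
The four terms in parentheses are bounded with overwhelming probability. Each is a sum over independent rows or columns. By Chebyshev's inequality, the first two tend to $1$ and the last two to ${\rm Cov}(X_{11},X_{11}^2)=4$. The limit of their combination is $12-16=-4$.

For the second variable, note that $\|\sqrt nC\|\le3$, that $\sqrt nC-D_xYD_y$ has rank at most two, and that $\|D_xYD_y-Y\|\prec n^{-1/2}$. Hence $n\tr(C^\top C)^2=n^{-1}\tr(Y^\top Y)^2+o_P(1)$. This tends to $2$, the second moment of the Marchenko--Pastur law with ratio one.
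\end{proof}

\section{The density of the normalized matrix}

For $B\in\cB_n$ with positive entries and $v\in\one^\perp$, define
\[
\psi_B(v)=\sum_i\log(Be^v)_i,\qquad
\mathcal I(B)=\frac{\int e^{-n\psi_B(v)}dv}{\int e^{-n\psi_J(v)}dv},\qquad
F(B)=\det(I-C^\top C)\,\mathcal I(B).
\]
The function $\psi_B$ is convex and $\psi_B(0)=0$.

\begin{lem}\label{lem:density}
The law $Q_n$ has density $\kappa_nF$ with respect to $\vol$, where $\kappa_n=n^{n^2-n}\Gamma(n)^{2n}/\Gamma(n^2)$.
\end{lem}

\begin{proof}
Let $\mathcal V$ be the space of matrices of the form $W_{ij}=u_i+v_j$. Its orthogonal complement is the tangent space of $\cB_n$. By Sinkhorn's theorem, $(B,W)\mapsto\log B+W$, with the logarithm taken entrywise, is a bijection from $\{B\in\cB_n:B_{ij}>0\}\times\mathcal V$ onto $\mathbb R^{n\times n}$.

Let $\mathsf M$ be the operator of entrywise multiplication by $B$, and let a subscript denote compression to a subspace. The derivative of our map is block triangular. By Jacobi's identity for complementary minors, its determinant is
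\[
\det(\mathsf M^{-1})_{\mathcal V^\perp}=\frac{\det\mathsf M_{\mathcal V}}{\prod_{i,j}B_{ij}}.
\]
If $W_{ij}=t+u_i+v_j$ with $u,v\in\one^\perp$, then
\[
\|W\|_F^2=n(nt^2+\|u\|^2+\|v\|^2),\qquad \sum_{i,j}B_{ij}W_{ij}^2=nt^2+\|u\|^2+\|v\|^2+2u^\top Cv .
\]
So $\det\mathsf M_{\mathcal V}=n^{-(2n-1)}\det(I-C^\top C)$. The joint density of $(\hB,W)$ is therefore
\[
n^{-(2n-1)}\det(I-C^\top C)\exp\Big(\sum_{i,j}W_{ij}-\sum_{i,j}B_{ij}e^{W_{ij}}\Big).
\]
Now write $W_{ij}=u_i+v_j$ with $u\in\mathbb R^n$ and $v\in\one^\perp$, so that $dW=n^{(2n-1)/2}du\,dv$. The integral of the exponential over $u$ is $\Gamma(n)^ne^{-n\psi_B(v)}$.

It remains to compute $\int e^{-n\psi_J}$. Let $g$ have independent ${\rm Gamma}(n,1)$ coordinates and write $\log g=v+t\one$ with $v\in\one^\perp$. Integrating out $t$ shows that $v$ has density
\begin{equation}\label{eq:gamma}
\sqrt n\,\Gamma(n)^{-n}\Gamma(n^2)\,n^{-n^2}e^{-n\psi_J(v)} .
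\end{equation}
This integrates to one, which gives the stated value of $\kappa_n$.
\end{proof}

\begin{lem}\label{lem:laplace}
Uniformly over $B\in\cA_4$ with positive entries,
\[
\log F(B)=-\tfrac12\|C\|_F^2-\tfrac14\tr(C^\top C)^2+O(n^{-3/2}).
\]
In particular, $F$ is bounded above and below by positive constants on this set.
\end{lem}

\begin{proof}
Let $v$ have density \eqref{eq:gamma}. Put $h=e^v/\overline{e^v}-\one=g/\bar g-\one$ and $\phi(t)=t-\log(1+t)$. Both $h$ and $Ch$ have coordinate sum zero, so
\[
\psi_J(v)=\sum_j\phi(h_j),\qquad \Theta:=n(\psi_J-\psi_B)(v)=n\sum_i\phi((Ch)_i),\qquad \mathcal I(B)=\E e^{\Theta}.
\]

\emph{Localization.} Let $\Omega=\{\psi_J\le3\}$, a bounded set. On $\Omega$ we have $h_j\le6$, so $\phi(h_j)\ge h_j^2/14$ and $\|h\|^2\le42$. Hence $\|Ch\|\le cn^{-1/2}$ and $0\le\Theta\le c$ on $\Omega$.

If $v\notin\Omega$, choose $t\in(0,1)$ with $\psi_J(tv)=3$. Then $\psi_B(tv)\ge3-c/n>2$, and convexity gives $\psi_B(v)>2$. In particular $\psi_B$ has a bounded sublevel set, so $e^{-n\psi_B}$ is integrable. For $\psi=\psi_B$ or $\psi_J$, convexity also gives $\psi(v)/2\ge\psi(v/2)$. Therefore
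\[
\int_{\Omega^c}e^{-n\psi}\le e^{-n}\int e^{-n\psi/2}\le e^{-n}\,2^{n-1}\int e^{-n\psi}.
\]
Thus $\Pb(\Omega^c)\le e^{-cn}$ and $\mathcal I(B)=(1+O(e^{-cn}))\,\E[e^\Theta;\Omega]$.

\emph{Expansion.} Put $\xi=(g-n\one)/\sqrt n$ and $\omega=n/\bar g$, so that $Ch=\omega n^{-1/2}C\xi$. The $\xi_j$ are independent and standardized, with $\E\xi_j^3=2/\sqrt n$, $\E\xi_j^4=3+6/n$, and bounded moments of each order. Since $n\bar g\sim{\rm Gamma}(n^2,1)$, we have $\omega-1=O(1/n)$ in every $L^q$ and $\E\omega^2=1+O(n^{-2})$. Define
\[
T_j=j^{-1}n^{1-j/2}\sum_i(C\xi)_i^j,\qquad \mu=\E T_2=\tfrac12\|C\|_F^2 .
\]
The rows of $C$ have norm at most $4/\sqrt n$, so $T_j=O(n^{2-j})$ in every $L^q$. The standard moment bound for quadratic forms \cite[Lemma B.26]{BS} gives $T_2-\mu=O(\|C^\top C\|_F)=O(n^{-1/2})$ in every $L^q$. Taylor's formula now shows that, on $\Omega$,
\[
\Theta-\mu=(T_2-\mu)+(\omega^2-1)T_2-T_3+O(n^{-2})\quad\text{in every }L^q .
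\]
The second and third terms on the right are $O(1/n)$ in every $L^q$. We also have
\begin{gather*}
\E(\omega^2-1)T_2=\mu\,\E(\omega^2-1)+O(n^{-3/2})=O(n^{-3/2}),\qquad
\E T_3=\frac{2}{3n}\sum_{i,j}C_{ij}^3=O(n^{-3/2}),\\
{\rm Var}\,T_2=\frac12\tr(C^\top C)^2+\frac{3}{2n}\sum_j(C^\top C)_{jj}^2=\frac12\tr(C^\top C)^2+O(n^{-2}).
\end{gather*}
Restricting these expectations to $\Omega$ changes them by $O(e^{-cn})$. So, on $\Omega$, the variable $\Theta-\mu$ is bounded, has mean $O(n^{-3/2})$, second moment $\frac12\tr(C^\top C)^2+O(n^{-3/2})$, and third absolute moment $O(n^{-3/2})$. Expanding the exponential gives
\[
\log\mathcal I(B)=\tfrac12\|C\|_F^2+\tfrac14\tr(C^\top C)^2+O(n^{-3/2}).
\]
Adding $\log\det(I-C^\top C)=-\|C\|_F^2-\frac12\tr(C^\top C)^2+O(n^{-2})$ completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{thm:tv} and the corollaries}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
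We first show that $\cA_3$ contains almost all the volume. Let $V(r)=\vol(\cA_r)$ and fix $L>0$. By Lemma \ref{lem:lin}, $Q_n(\cA_3^c)\le n^{-L-1}$. Lemmas \ref{lem:density} and \ref{lem:laplace} then show that $\kappa_nV(3)$ is bounded above and below by positive constants, and that
\[
V(4)-V(3)\le c\,n^{-L-1}V(3).
\]
Since $(1-t)\cA_r+t\cA_{r'}\subset\cA_{(1-t)r+tr'}$, the Brunn--Minkowski inequality shows that $\log V$ is concave. Also $\cA_{\sqrt n}=\cB_n$. Hence
\[
\log\frac{\vol(\cB_n)}{V(3)}\le\sqrt n\,\log\frac{V(4)}{V(3)}\le c\,n^{-L-1/2}.
\]
It follows that, for every $L$ and large $n$,
\begin{equation}\label{eq:tail}
P_n(\cA_3^c)\le n^{-L},\qquad \E[F(\hB)^{-1};\hB\notin\cA_3]=\kappa_n\vol(\cB_n\setminus\cA_3)\le n^{-L}.
\end{equation}
By Lemma \ref{lem:density},
\begin{equation}\label{eq:lr}
\frac{dP_n}{dQ_n}=\frac{F^{-1}}{\kappa_n\vol(\cB_n)},\qquad \kappa_n\vol(\cB_n)=\E F(\hB)^{-1}.
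\end{equation}
This ratio is at most $c$ on $\cA_3$. Together with \eqref{eq:tail}, this proves the second assertion.

By Lemmas \ref{lem:frob} and \ref{lem:laplace}, on an event of overwhelming probability,
\[
-\log F(\hB)=\frac12+\frac1n\Big(N_n-\frac32+r_n\Big),\qquad |N_n|\le n^{1/4},
\]
where $r_n$ is bounded and tends to zero in probability. The complement of this event contributes $o(1/n)$ to $\E F(\hB)^{-1}$, by \eqref{eq:tail} and the bound $F^{-1}\le c$ on $\cA_3$. Therefore
\begin{equation}\label{eq:L1}
F(\hB)^{-1}=e^{1/2}\Big(1+\frac{N_n-3/2}{n}\Big)+o(1/n)\quad\text{in }L^1 .
\end{equation}
Since $\E N_n=0$, \eqref{eq:lr} gives $(dP_n/dQ_n)(\hB)=1+N_n/n+o(1/n)$ in $L^1$. Hence
\[
d_{\rm TV}(P_n,Q_n)=\frac{\E|N_n|}{2n}+o(1/n).
\]
Finally, $\E|N_n|\to\sqrt{2/\pi}$, because $N_n$ is asymptotically standard normal and bounded in $L^2$.
\end{proof}

\begin{proof}[Proofs of Corollaries \ref{cor:couple}, \ref{cor:sample} and \ref{cor:vol}]
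Couple $U$ and $\hB$ maximally, and draw $X$ from its conditional law given $\hB$. Since $n\hB_{ij}/X_{ij}=x_iy_j$, Lemma \ref{lem:lin} gives the bound in Corollary \ref{cor:couple}. The Gumbel limit follows from the same limit for $\max X_{ij}-2\log n$. Corollary \ref{cor:sample} follows from the last assertion of Lemma \ref{lem:lin}, with any integer $t>2L$.

By \eqref{eq:lr} and \eqref{eq:L1}, $\log(\kappa_n\vol(\cB_n))=\frac12-\frac3{2n}+o(1/n)$. Stirling's formula gives
\[
\log\kappa_n=(n-1)^2\log n-n^2+(n-\tfrac12)\log(2\pi)+\tfrac16+O(n^{-2}),
\]
and Corollary \ref{cor:vol} follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:gap} and \ref{thm:tw}}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The lower bound follows from R4. By Theorem \ref{thm:tv}, it suffices to prove the upper bound for $\hB$. Since $\sqrt n|\lambda_2(\hB)|\le\sqrt n\|C\|\le3$ with overwhelming probability, we must exclude eigenvalues of $\sqrt n\hB$ in the annulus $1+\eps\le|z|\le3$.

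Choose $l$ with $l+2\le(1+\eps/2)^l$. By R3, with probability tending to one, $\|Y^j\|\le3^l(1+\eps/2)^j$ for all $j\ge0$. On this event the series $(Y-z)^{-1}=-\sum_{j\ge0}Y^jz^{-j-1}$ converges uniformly on the annulus, with norm bounded by a constant. By R3 again, $\be^\top(Y-z)^{-1}\be\to-1/z$ uniformly in probability.

Lemma \ref{lem:lin} gives $\|D_x^{-1}D_y^{-1}-I\|\to0$. So $R(z)=(Y-zD_x^{-1}D_y^{-1})^{-1}$ exists on the annulus, and $\be^\top R(z)\be\to-1/z$ uniformly in probability. By \eqref{eq:BY},
\[
\det(\sqrt n\hB-z)=\det(D_xD_y)\,\det R(z)^{-1}\,\big(1+\sqrt n\,\be^\top R(z)\be\big).
\]
With probability tending to one, no factor vanishes on the annulus.
\end{proof}

The next lemma is the joint estimate of normalizer and resolvent. Define
\[
D=\diag(x,y),\qquad \Delta=D^{-2}-I,\qquad \eta_0=n^{-2/3},\qquad \Lambda=|H-2|+\eta_0 ,
\]
where $|H-2|$ is the matrix absolute value.

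\begin{lem}\label{lem:joint}
For every $\eps>0$, with probability tending to one,
\[
-n^{-1/12+\eps}\Lambda\preceq\Delta\preceq n^{-1/12+\eps}\Lambda .
\]
\end{lem}

\begin{proof}
Put $\eta_1=n^{-1/6}$ and $K=\sum_\eta\im G(2+i\eta)$, where $\eta$ runs over the numbers $2^j\eta_0\le\eta_1$ with $j\ge0$. The matrix $K$ is real and positive semidefinite. By R1,
\[
K_{aa}\prec n^{-1/12},\qquad K_{ab}\prec n^{-1/3}\quad(a\ne b).
\]
Let $d=(\rho,\sigma)\in\mathbb R^{2n}$. By Lemma \ref{lem:lin}, $\Delta=2D_d+D_r$ with $\|r\|\prec n^{-1/2}$. For any vector $u$,
\begin{equation}\label{eq:KuK}
\|K^{1/2}D_uK^{1/2}\|_F^2=\sum_{a,b}u_au_bK_{ab}^2 .
\end{equation}
For $u=r$, this is at most $\|r\|^2\max_a\sum_bK_{ab}^2\prec n^{-2/3}$. For $u=d$, the terms with $a=b$ contribute $O_\prec(n^{-1/6})$.

To treat $a\ne b$ we integrate by parts. The index $a$ labels a row or a column of $X$. Let $\mathcal D_a$ be the sum of $X_{ij}\,\partial/\partial X_{ij}$ over that row or column. An exponential variable satisfies $\E(X_{ij}-1)f=\E X_{ij}\partial_{ij}f$ whenever $f$ and $\partial_{ij}f$ have polynomial growth. Hence
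\begin{equation}\label{eq:ibp}
\E\,d_ad_bK_{ab}^2=n^{-1}\E\,\mathcal D_a(d_bK_{ab}^2).
\end{equation}
Let $e_a$ be the $a$th coordinate vector. Let $f$ be whichever of $(\be,0)$ and $(0,\be)$ is supported on the block not containing $a$. Then
\[
\mathcal D_aH=e_a(He_a+f)^\top+(He_a+f)e_a^\top .
\]
Using $\mathcal D_aG=-G(\mathcal D_aH)G$ and $GH=I+zG$, we find for $b\ne a$ that
\[
\mathcal D_aG_{ab}=-G_{aa}\,(zG_{ab}+f^\top Ge_b)-(1+zG_{aa}+e_a^\top Gf)\,G_{ab}\prec n^{-1/3},
\]
by R1 and $|f^\top e_b|\le n^{-1/2}$. So $\mathcal D_aK_{ab}\prec n^{-1/3}$. Also $d_b\prec n^{-1/2}$, and $\mathcal D_ad_b$ is either zero or an entry of $X/n$. Therefore $\mathcal D_a(d_bK_{ab}^2)\prec n^{-7/6}$.

All these variables have polynomially bounded second moments, so the bounds pass to expectations. Summing \eqref{eq:ibp} over $a\ne b$, we see that for $u=d$ the expectation of \eqref{eq:KuK} is $O(n^{-1/6+\eps'})$ for every $\eps'>0$. By Markov's inequality, with probability tending to one,
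\begin{equation}\label{eq:near}
\|K^{1/2}\Delta K^{1/2}\|\le n^{-1/12+\eps/2}.
\end{equation}

Let $\Pi$ be the spectral projection of $H$ onto $\{\mu:|\mu-2|\le\eta_1/2\}$. For such $\mu$, the sum defining $K$ contains an $\eta$ with $|\mu-2|\le\eta\le2(|\mu-2|+\eta_0)$. For this $\eta$,
\[
\frac{\eta}{(\mu-2)^2+\eta^2}\ge\frac1{4(|\mu-2|+\eta_0)} .
\]
Hence $\Pi\Lambda^{-1}\preceq4K$, and all three matrices commute. So $\|\Lambda^{-1/2}\Pi\Delta\Pi\Lambda^{-1/2}\|$ is at most four times the left side of \eqref{eq:near}. The remaining blocks of $\Lambda^{-1/2}\Delta\Lambda^{-1/2}$ have norm at most $c\|\Delta\|(\eta_0\eta_1)^{-1/2}\prec n^{-1/12}$. Thus $\|\Lambda^{-1/2}\Delta\Lambda^{-1/2}\|\le n^{-1/12+\eps}$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tw}]
Part (2) follows from part (1), R2 and Theorem \ref{thm:tv}. We prove part (1) with $3\eps$ in place of $\eps$, for small $\eps$. Put
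\[
f_\pm=(\be,\pm\be)/\sqrt2,\qquad \widetilde H=H+\sqrt n\,(f_+f_+^\top-f_-f_-^\top).
\]
By \eqref{eq:BY}, the eigenvalues of $D\widetilde HD$ are $\pm\sqrt n\,s_j(\hB)$. By Sylvester's law of inertia, for $\tau>0$,
\begin{equation}\label{eq:count}
\#\{j:\sqrt n\,s_j(\hB)>\tau\}=\#\{\text{positive eigenvalues of }\widetilde H-\tau(I+\Delta)\}.
\end{equation}

Let $\mu_j=s_j(Y)$, $j\le k$, be the top eigenvalues of $H$. Let $w_j$ be corresponding orthonormal eigenvectors and $\mathcal W$ their span. R1 at $z=2+i\eta_0$ gives
\[
(f_\pm^\top w_j)^2\le\frac{(\mu_j-2)^2+\eta_0^2}{\eta_0}\,\im f_\pm^\top G(z)f_\pm\prec n^{-1}.
\]
Put $\delta=n^{-1/12+\eps}$ and $\gamma=n^{-3/4+3\eps}$. With probability tending to one, we have $-\delta\Lambda\preceq\Delta\preceq\delta\Lambda$ and
\[
\max_{j\le k}|\mu_j-2|\le n^{-2/3+\eps},\qquad \|\Delta\|\le n^{-1/2+\eps},\qquad |f_\pm^\top w|\le n^{-1/2+\eps}\|w\|\quad(w\in\mathcal W).
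\]
We work on this event. Note that $\delta n^{-2/3+\eps}=o(\gamma)$. Write $R_\tau=H-\tau(I+\Delta)$.

\emph{Upper bound.} Take $\tau=\mu_k+\gamma$. Then $R_\tau\preceq H-\tau+3\delta\Lambda$. The right side is a function of $H$. At an eigenvalue $\mu\le\mu_k$ of $H$, its value is at most
\[
-(1-3\delta)(\mu_k-\mu)-\gamma+6\delta n^{-2/3+\eps}<0 .
\]
So $R_\tau$ has at most $k-1$ positive eigenvalues. Passing from $H$ to $\widetilde H$ adds at most one. By \eqref{eq:count}, $\sqrt n\,s_{k+1}(\hB)\le\tau$.

\emph{Lower bound.} Take $\tau=\mu_k-\gamma$. For $w\in\mathcal W$,
\[
w^\top R_\tau w\ge\tfrac12\gamma\|w\|^2,\qquad \|R_\tau w\|\le c\,n^{-1/2+\eps}\|w\|,
\]
and $\|R_\tau\|\le c$. For $t\in\mathbb R$, put
\[
v=w+r,\qquad r=tf_+-(f_+^\top w)f_+-(f_-^\top w)f_- .
\]
Then $f_+^\top v=t$, $f_-^\top v=0$ and $\|r\|\le|t|+2n^{-1/2+\eps}\|w\|$. Consequently
\[
v^\top\big(\widetilde H-\tau(I+\Delta)\big)v=\sqrt n\,t^2+v^\top R_\tau v\ge(\sqrt n-c)\,t^2+\big(\tfrac12\gamma-c\,n^{-1+2\eps}\big)\|w\|^2 .
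\]
This is positive whenever $(w,t)\ne0$. The vectors $v$ thus form a space of dimension $k+1$ on which the form is positive definite. By \eqref{eq:count}, $\sqrt n\,s_{k+1}(\hB)>\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm:block}}

\begin{proof}[Proof of part (1)]
Write $M=nU$ and $C=U-J$. Let $A$ be the upper left $k\times k$ block of $M$, and let $\mathcal O$ be the set of cells outside the block. We compute the gradient of the density of $A$ by moving one entry of the block and restoring the margins through an infinitesimal scaling of $\mathcal O$.

\emph{A vector field.} Let $b_{pq}=(e_p,e_q)\in\mathbb R^{2n}$. These vectors lie in $\mathbb H=(\one,-\one)^\perp$. Define an operator on $\mathbb H$ by
\[
T=\sum_{(p,q)\in\mathcal O}M_{pq}\,b_{pq}b_{pq}^\top .
\]
The same sum over all cells is $n\left(\begin{smallmatrix}I&U\\U^\top&I\end{smallmatrix}\right)$, which is at least $n(1-\|C\|)$ on $\mathbb H$. If $U\in\cA_4$, every row and column sum of $A$ is at most $k+4\sqrt{kn}=o(n)$. The cells of the block then contribute $o(n)$ in norm, so $\|T^{-1}\|\le2/n$.

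For $i,j\le k$, define the matrix $V^{ij}$ to be $1$ in cell $(i,j)$ and $0$ elsewhere in the block, and set
\[
V^{ij}_{pq}=-M_{pq}\,b_{pq}^\top T^{-1}b_{ij},\qquad (p,q)\in\mathcal O .
\]
This field is smooth in a neighborhood of $n\cA_4$ in $\mathbb R^{n\times n}$. Its vector of row and column sums is $b_{ij}-TT^{-1}b_{ij}=0$ throughout that neighborhood. So it is tangent to the affine hull of $n\cB_n$, and its divergence there equals its divergence in $\mathbb R^{n\times n}$. With $\ell_{pq}=M_{pq}b_{pq}^\top T^{-1}b_{pq}$, differentiation gives
\[
\dv V^{ij}=-\sum_{\mathcal O}(1-\ell_{pq})\,b_{pq}^\top T^{-1}b_{ij}.
\]
The entries of $V^{ij}$ sum to zero, that is, $1=\sum_{\mathcal O}M_{pq}b_{pq}^\top T^{-1}b_{ij}$. Adding the two identities,
\[
1+\dv V^{ij}=(u+u')^\top T^{-1}b_{ij},\qquad u=\sum_{\mathcal O}(M_{pq}-1)b_{pq},\qquad u'=\sum_{\mathcal O}\ell_{pq}b_{pq}.
\]

\emph{Its size.} On $\cA_4$ we have $0\le\ell_{pq}\le4M_{pq}/n$. So each coordinate of $u'$ lies in $[0,4]$, and $\|u'\|^2\le32n$.

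The margins of $M$ equal $n$, so $u=-\sum_{p,q\le k}(M_{pq}-1)b_{pq}$. Let $\one_k$ be the indicator of the first $k$ indices. The nonzero coordinates of $-u$ are the first $k$ coordinates of $nC\one_k$ and of $nC^\top\one_k$. On $\cA_4$ each of these two vectors has squared norm at most $16nk$. The law $P_n$ and the set $\cA_4$ are invariant under permutations of rows and of columns. Hence
\[
\E[\|u\|^2;U\in\cA_4]\le2\cdot\frac kn\cdot16nk=32k^2 .
\]
Since $\sum_{i,j\le k}(b_{ij}^\top z)^2\le2k\|z\|^2$ for every $z$, we obtain
\begin{equation}\label{eq:score}
\E\Big[\Big(\sum_{i,j\le k}(1+\dv V^{ij})^2\Big)^{1/2};\,U\in\cA_4\Big]\le c\,\Big(\frac{k^{3/2}}n+\sqrt{\frac kn}\Big).
\end{equation}

\emph{Conclusion.} Let $\chi=\min\{1,(4-\sqrt n\|C\|)_+\}$. This is a Lipschitz function of $M$ that equals one on $\cA_3$ and vanishes outside $\cA_4$. Let $f$ be the density of $A$, and let $\nu$ be the law of $k^2$ independent standard exponentials. Define
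\[
h(A)=e^{\sum A_{ij}}f(A)\,\E[\chi\mid A].
\]
Take $\varphi\in C_c^\infty((0,\infty)^{k\times k})$. The field $\varphi(A)\chi V^{ij}$ has no flux through the boundary of $n\cB_n$. Indeed, $\varphi$ vanishes on the faces belonging to the block, and $V^{ij}_{pq}=0$ on the face $M_{pq}=0$ for $(p,q)\in\mathcal O$. The divergence theorem gives
\[
\E[\chi\,\partial_{ij}\varphi(A)]=-\E\big[\varphi(A)(\chi\dv V^{ij}+V^{ij}\cdot\nabla\chi)\big].
\]
So $h$ is weakly differentiable in the open orthant, with
\[
e^{-\sum A_{ij}}\,\partial_{ij}h=f(A)\,\E\big[\chi(1+\dv V^{ij})+V^{ij}\cdot\nabla\chi\ \big|\ A\big].
\]
The terms $V^{ij}\cdot\nabla\chi$ are bounded by a power of $n$ and vanish almost everywhere outside $\cA_4\setminus\cA_3$. By \eqref{eq:tail}, their contribution is $O(n^{-L})$ for every $L$. Thus \eqref{eq:score} bounds $\int\|\nabla h\|\,d\nu$, up to a change of $c$.

The function $h$ has bounded support and an integrable weak gradient, so R5 applies to it by smooth approximation. The density of $A$ with respect to $\nu$ differs from $h$ by $1-\E\chi\le n^{-L}$ in $L^1(\nu)$, and $\int h\,d\nu=\E\chi$. This proves part (1).
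\end{proof}

\begin{proof}[Proof of part (2) and the consequences]
Let $k=\lfloor\theta n^{2/3}\rfloor$. By Theorem \ref{thm:tv} we may replace $U$ by $\hB$. In this proof, vectors are restricted to their first $k$ coordinates, and $X_k$ is the upper left block of $X$. The row sums of the block of $n\hB$ form the vector $S=D_xX_ky$.

By R1, $\|X_k-\one\one^\top\|\prec\sqrt k$. By Lemma \ref{lem:lin}, $\|y-\one\|\prec\sqrt{k/n}$ and
\[
\one^\top(y-\one)=-\sum_{j\le k}\sigma_j+O_\prec(\sqrt{k/n})\prec\sqrt{k/n}.
\]
Hence $X_ky=X_k\one+O_\prec(k/\sqrt n)$. Using also the expansion of $x$ and $\|X_k\one-k\one\|\prec k$, we get
\[
S-k\one=\zeta+O_\prec(k/\sqrt n),\qquad \zeta_i=\sum_{j\le k}(X_{ij}-1)-\frac kn\sum_{j\le n}(X_{ij}-1).
\]
Since $\|\zeta\|\prec k$, it follows that $\|S-k\one\|^2=\|\zeta\|^2+o_P(k^{3/2})$.

The $\zeta_i$ are i.i.d., with $\E\zeta_i^2=k(1-k/n)$, ${\rm Var}(\zeta_i^2)=(2+o(1))k^2$ and $\E\zeta_i^8=O(k^4)$. Lyapunov's theorem gives
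\[
\frac{\|S-k\one\|^2-k^2}{\sqrt2\,k^{3/2}}\overset{D}{\to}N\big(-\theta^{3/2}/\sqrt2,\ 1\big).
\]
For the row sums of $X_k$, the same statistic converges to $N(0,1)$. The event that it lies below $-\theta^{3/2}/\sqrt8$ gives the stated bound.

The consequences follow from parts (1) and (2), because $d_n(k)$ is nondecreasing in $k$.
\end{proof}

\end{document}
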